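\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}
\title{The 2-typical de Rham-Witt complex without multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F35; Secondary 14F30, 19D55}
\keywords{de Rham-Witt complex, Witt vectors, log-rings}

\begin{abstract}
We give short proofs of Costeanu's structure theorems for the 2-typical de Rham-Witt complex of $\Z$ and $\Z_{(2)}$, of a polynomial extension, and of $\Z_{(2)}$ with its canonical log-structure. We construct the additive operators first and obtain the product by composing operators. The Teichm\"uller relation is reduced to one commutation rule. In the logarithmic case we show that the vanishing in degrees above one needs an extra axiom, and we compute the complex with and without it.
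\end{abstract}
\maketitle

\section{Introduction}

Hesselholt and Madsen \cite{HM} extended the de Rham-Witt complex of Bloch, Deligne, and Illusie \cite{Ill} from $\F_p$-algebras to $\Z_{(p)}$-algebras, for $p$ odd. They computed it for $\Z_{(p)}$, using topological Hochschild homology, and described the effect of adjoining a variable. Davis \cite{D} later treated $\Z_{(p)}$ and Witt rings of perfect rings algebraically. At the prime $2$ the Hopf element enters the relations and $d$ need not have square zero. This case is due to Costeanu \cite{C}, whose definition we recall.

\begin{defn}\label{def}
A (2-typical) Witt complex over a ring $A$ is a sequence of graded-commutative rings $E_n=\bigoplus_{q\geq0}E_n^q$, zero for $n\leq0$, with
\begin{itemize}
\item[(i)] maps of graded rings $R,F:E_n\to E_{n-1}$ and additive maps $V:E_{n-1}^q\to E_n^q$ and $d:E_n^q\to E_n^{q+1}$, where $R$ commutes with $F$, $V$, $d$;
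\item[(ii)] ring maps $\lambda:W_n(A)\to E_n^0$ that commute with $R$, $F$, $V$.
\end{itemize}
Write $[a]$ for the Teichm\"uller representative of $a\in A$ and for its image under $\lambda$. Put $\eta=[-1]d[-1]$ and $\iota x=\eta x$. The axioms are
\begin{gather*}
d(xy)=dx\cdot y+(-1)^{|x|}x\,dy,\qquad V(x)y=V(xFy),\\
FV=2,\qquad FdV=d+\iota,\qquad dd=d\iota=\iota d,
\end{gather*}
and, for every $a\in A$, the Teichm\"uller relation
\begin{equation}\tag{T}\label{T}
Fd[a]=[a]d[a].
\end{equation}
\end{defn}

The index $n$ is the level and $q$ is the degree. Morphisms preserve all of the structure, and the de Rham-Witt complex $W_\bullet\Omega_A^*$ is the initial object. The first structure theorem of \cite{C} says that
\[
W_n\Omega^0_\Z=\bigoplus_{i=0}^{n-1}\Z\cdot V^i(1),\qquad
W_n\Omega^1_\Z=\bigoplus_{i=1}^{n-1}\Z/2^i\cdot dV^i(1),\qquad
W_n\Omega^{\geq2}_\Z=0,
\]
and gives the product and the operators. The second expresses $W_\bullet\Omega^*_{A[X]}$ in terms of $W_\bullet\Omega^*_A$. The third concerns the log-ring $\Z_{(2)}$.

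Each is proved in \cite{C} by prescribing a candidate through a table of products and operators, against which the axioms have to be checked. Hesselholt's computation of the big de Rham-Witt complex of $\Z$ \cite[Theorem 6.1]{H} follows the same plan. For $A[X]$ the table has ten entries and leads to twenty associativity identities, three of which are worked out in \cite[Appendix B]{C}. We avoid these verifications. Multiplication by $Vy$ has to be the operator $x\mapsto V(yFx)$, and multiplication by $dVy$ has to be the commutator of this operator with $d$. We take this as the definition. Composition of operators is associative, and the additive relations force the operators to commute.

Section 2 collects the elementary identities. In Section 3 we show that \eqref{T} need only be checked on additive generators of $A$, and we carry out the construction of products just described. Section 4 contains the three computations, Theorems \ref{Z}, \ref{poly}, and \ref{log}. In each we verify the universal property directly, so neither the adjoint functor theorem nor the exact sequence of the standard filtration is needed. The theorem for $\Z$ uses only Section 2 and Lemmas \ref{add} and \ref{two}. The logarithmic theorem requires a correction to the definition in \cite{C}, explained in Section \ref{seclog}. We do not treat the appendix of \cite{C} on odd primes.

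The proofs assume only basic facts about Witt vectors, but several ideas have earlier sources. Lemmas \ref{basic} and \ref{add} are in \cite{C}, where the proof of the latter is modelled on Langer and Zink \cite{LZ}. Our proof of it uses the formula for the divided Frobenius of Borger and Wieland \cite[12.8]{BW} and Hesselholt \cite{H}. Separating the additive structure from the product is in the spirit of Ekedahl \cite{E} and of Antieau and Nikolaus \cite{AN}. Obtaining associativity from an action by operators is van der Waerden's device \cite{W}. Our additive model for $A[X]$ adapts Deligne's integral forms \cite[I.2]{Ill} to coefficients with torsion.

Formulas with signs refer to homogeneous elements. We omit levels and the map $R$ when the context determines them. The letter $k$ denotes either $\Z$ or $\Z_{(2)}$; note that additive maps between $k$-modules are $k$-linear.

\section{Generalities: Witt vectors, Witt complexes, and Witt modules}

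We refer to \cite[Section 1]{H} for Witt vectors. In $W_\bullet(A)$ one has $FV=2$, $V(x)y=V(xFy)$, $F[a]=[a]^2$, and $[-1]=V(1)-1$, as ghost components show. For $0\leq i<n$, the map $a\mapsto V^i[a]$ is an additive isomorphism
\begin{equation}\label{gr}
A\cong V^iW_{n-i}(A)/V^{i+1}W_{n-i-1}(A).
\end{equation}
So if $A$ is a $k$-algebra spanned as a $k$-module by $S$, then $W_n(A)$ is a $k$-algebra spanned by the $V^i[a]$ with $a\in S$. In particular $W_n(k)$ is free on $1,V(1),\dots,V^{n-1}(1)$.

Define $\delta:W_n(A)\to W_{n-1}(A)$ by $\delta([a]+Vy)=y-[a]Vy-V(y^2)$. Then
\begin{equation}\label{delta}
Fx=x^2+2\delta x,\qquad \delta(x+x')=\delta x+\delta x'-xx'.
\end{equation}
The first identity follows from $(Vy)^2=2V(y^2)$. It implies the second when $A$ is torsion-free, and hence for all $A$ by naturality.

By a \emph{pre-Witt complex} we mean the structure of Definition \ref{def} without the axiom \eqref{T}.

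\begin{lemma}\label{basic}
In a pre-Witt complex
\[
2\eta=0,\qquad F\eta=\eta,\qquad dV(1)=\eta+V\eta,\qquad Vd=2dV,\qquad dF=2Fd.
\]
In a Witt complex one also has $(d[a])^2=\eta[a]d[a]$.
\end{lemma}

\begin{proof}
Differentiating $[-1]^2=1$ gives $2\eta=0$. Since $d[-1]=dV(1)$ and $F[-1]=1$, we have $F\eta=FdV(1)=\eta$, and then $dV(1)=[-1]\eta=V\eta+\eta$. Next,
\begin{align*}
2dVx&=d(V(1)Vx)=V(\eta x)+V(dx+\eta x)=Vdx,\\
dFx+\eta Fx&=FdVFx=Fd(V(1)x)=\eta Fx+2Fdx.
\end{align*}
Finally, applying $d$ to \eqref{T} gives $(d[a])^2+\eta[a]d[a]=2Fdd[a]=0$.
\end{proof}

\begin{defn}
A Witt module is a sequence of graded abelian groups $P_n$, zero for $n\leq0$, with additive operators $R,F,V,d,\iota$ that shift level and degree as in Definition \ref{def}, such that $R$ and $\iota$ commute with all five operators and
\begin{equation}\label{mod}
\begin{gathered}
FV=2,\qquad FdV=d+\iota,\qquad dF=2Fd,\qquad Vd=2dV,\\
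dd=\iota d,\qquad 2\iota=0.
\end{gathered}
\end{equation}
\end{defn}

By Lemma \ref{basic}, every pre-Witt complex is a Witt module. In a Witt module, induction gives $F^sdV^s=d+\iota$ for all $s\geq1$.

\section{The de Rham-Witt complex}

\subsection{Existence}
A Witt complex over $A$ is a family of sets $E_n^q$ with finitary operations and constants $\lambda(x)$, subject to equations. The terms built from the constants, taken modulo the consequences of the equations, therefore form an initial object $W_\bullet\Omega^*_A$.

\subsection{Additivity of the Teichm\"uller relation}

\begin{lemma}\label{add}
Let $E$ be a pre-Witt complex over a $k$-algebra $A$. If \eqref{T} holds for all $a$ in a set $S$ that spans $A$ over $k$, then $E$ is a Witt complex.
\end{lemma}

\begin{proof}
Define $D:W_n(A)\to E^1_{n-1}$ by
\[
Dx=Fdx-x\,dx-d\delta x.
\]
This map is additive by \eqref{delta}, and \eqref{T} says that $D[a]=0$. We claim that $DV=VD$. Using first $\delta Vy=y-V(y^2)$ and then $V(y^2)=V(1)y-2V\delta y$, we find
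\begin{align*}
DVy&=\eta y-V(y\,dy+\eta y^2)+dV(y^2)\\
&=\bigl(\eta-V\eta+dV(1)\bigr)y+V(Fdy-y\,dy-d\delta y)=VDy,
\end{align*}
by Lemma \ref{basic}. Thus $D$ kills the elements $V^i[a]$ with $a\in S$. These span $W_n(A)$, so $D=0$.
\end{proof}

\subsection{Extension of products}
The next result will be used for polynomial extensions.

\begin{prop}\label{ext}
Let $P$ be a Witt module, and let $B_n\subset P_n$ be graded subgroups, stable under $R,F,d,\iota$, with
\[
P_n=B_n+VP_{n-1}+dVP_{n-1}.
\]
Suppose that each $B_n$ is a graded-commutative ring whose product extends to a graded $B_n$-module structure on $P_n$. Suppose also that $R1=F1=1$, that $\iota x=\iota(1)x$, and that
\begin{equation}\label{rules}
\begin{aligned}
R(bx)&=Rb\cdot Rx,&\qquad F(bx)&=Fb\cdot Fx,\\
b\cdot Vx&=V(Fb\cdot x),& d(bx)&=db\cdot x+(-1)^{|b|}b\cdot dx
\end{aligned}
\end{equation}
for $b\in B$ and $x\in P$. Then the action extends to graded-commutative ring structures on the $P_n$ for which \eqref{rules} holds for all $b\in P$.
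\end{prop}

\begin{proof}
Assume this has been done in levels below $n$. Write $m_y$ for multiplication by $y$, where it is defined. The commutator $\partial f=d\circ f-(-1)^{|f|}f\circ d$ is a derivation of the graded endomorphism ring of $P_n$. Let $C$ be the additive span of the operators
\[
m_b,\qquad T_y=Vm_yF,\qquad \partial T_y\qquad(b\in B_n,\ y\in P_{n-1}).
\]
They commute with $\iota$, and $\iota C\subset C$. Since $\partial m_b=m_{db}$ and $\partial\partial f=dd\circ f-f\circ dd=\iota\partial f$ for $f\in C$, we have $\partial C\subset C$.

For each $f\in C$ there is an element $z\in P_{n-1}$, of the same degree, with
\begin{equation}\label{comp}
Ff=m_zF,\qquad fV=Vm_z.
\end{equation}
For $m_b$ take $z=Fb$, and for $T_y$ take $z=2y$. For $\partial T_y$ take $z=dy+\iota y$; indeed, with $\sigma=(-1)^{|y|}$, the relations \eqref{mod} give
\begin{align*}
F\circ\partial T_y&=(d+\iota)m_yF-2\sigma m_yFd=(dm_y-\sigma m_yd+\iota m_y)F,\\
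\partial T_y\circ V&=2dVm_y-\sigma Vm_y(d+\iota)=V(dm_y-\sigma m_yd+\iota m_y).
\end{align*}

By \eqref{comp}, $fT_y=T_{zy}$ and $T_yf=T_{yz}$. So the graded commutator $[T_y,f]$ vanishes for all $f\in C$. Applying $\partial$ and using $\partial C\subset C$, we get $[\partial T_y,f]=0$. As also $[m_b,m_{b'}]=0$, the ring $\bar C$ generated by $C$ is graded-commutative.

Evaluation at $1$ sends $m_b,T_y,\partial T_y$ to $b,Vy,dVy$, so it maps $C$ onto $P_n$. It is injective on $\bar C$, because $f(1)=0$ implies $f(h(1))=\pm h(f(1))=0$ for all $h\in C$. Hence $C=\bar C\cong P_n$. This makes $P_n$ a graded-commutative ring in which $f(1)\cdot x=f(x)$.

In \eqref{comp} we have $z=F(f(1))$, so \eqref{comp} gives the rules for $F$ and $V$. The rule for $d$ follows from $(\partial f)(1)=d(f(1))$. Finally, for $f=m_b,T_y,\partial T_y$, the hypothesis and the rules in level $n-1$ give $Rf=m_rR$ with $r=Rb,VRy,dVRy$. In each case $r=R(f(1))$, which is the rule for $R$.
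\end{proof}

\section{Computations}

\subsection{The de Rham-Witt complex of the integers}
In any Witt complex we write
\[
v_i=V^i(1),\qquad e_i=dV^i(1),\qquad t_i=\sum_{s>i}2^{s-1}e_s.
\]
Thus $e_0=0$, and in level $n$ we have $v_i=e_i=0$ for $i\geq n$.

\begin{thm}\label{Z}
For $k=\Z$ or $\Z_{(2)}$,
\[
W_n\Omega^0_k=\bigoplus_{i=0}^{n-1}k\cdot v_i,\qquad
W_n\Omega^1_k=\bigoplus_{i=1}^{n-1}\Z/2^i\cdot e_i,\qquad
W_n\Omega^q_k=0\quad(q\geq2).
\]
The operators are
\begin{equation}\label{ops}
\begin{aligned}
Rv_i&=v_i,& Vv_i&=v_{i+1},& Fv_{i+1}&=2v_i,& dv_i&=e_i,& \iota v_i&=t_i,\\
Re_i&=e_i,& Ve_i&=2e_{i+1},& Fe_{i+1}&=e_i+t_i,& de_i&=0,& \iota e_i&=0,
\end{aligned}
\end{equation}
and for $1\leq i\leq j$ the products are
\begin{equation}\label{prodZ}
v_iv_j=2^iv_j,\qquad v_ie_j=2^ie_j+t_j,\qquad v_je_i=t_j.
\end{equation}
\end{thm}

When there are only two degrees, the construction of the product by operators takes the following form.

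\begin{lemma}\label{two}
Let $G$ be a Witt module consisting of $k$-modules in degrees $0$ and $1$. Suppose that $G^0=W_\bullet(k)$ with its usual $R,F,V$, and that $d1=0$ and $dv_1=\iota1+\iota v_1$. Then the product $v_i\cdot x=V^iF^ix$ makes $G$ a Witt complex over $k$.
\end{lemma}

\begin{proof}
Put $T_i=V^iF^i$. On $W_n(k)$ this is multiplication by $v_i$. From $FV=2$ we get $T_iT_j=T_jT_i=2^iT_j$ for $i\leq j$. Hence $G_n^1$ is a $W_n(k)$-module and $G_n$ is a graded-commutative ring. The identities
\[
RT_i=T_iR,\qquad FT_{i+1}=2T_iF,\qquad T_{i+1}=VT_iF,\qquad T_{i+1}V=2VT_i
\]
say that $R$ and $F$ are multiplicative and that $V(x)y=V(xFy)$. For $1\leq i\leq j$,
\begin{equation}\label{leib}
\begin{aligned}
v_i\,dv_j&=V^i(d+\iota)v_{j-i}=2^idv_j+\iota v_j,\\
v_j\,dv_i&=V^jF^{j-i}(d+\iota)1=\iota v_j.
\end{aligned}
\end{equation}
The sum is $d(v_iv_j)$, so $d$ is a derivation. The operator $\iota$ commutes with the $T_i$, so it is multiplication by $\iota1$. Moreover $d[-1]=dv_1=[-1]\,\iota1$, so $\iota1=\eta$. Thus $G$ is a pre-Witt complex, and Lemma \ref{add} applies with $S=\{1\}$.
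\end{proof}

\begin{proof}[Proof of Theorem \ref{Z}]
Let $G_n^0=W_n(k)$, let $G_n^1=\bigoplus_{i=1}^{n-1}\Z/2^i\cdot e_i$, and define the operators by \eqref{ops} and $F1=1$. Since $2t_i=0$, they respect the orders of the $e_i$, and $2\iota=0$. We have $Vt_i=t_{i+1}$. We also have $2^{s-1}Fe_s=0$ for $s\geq2$, whence $Ft_0=t_0$ and $Ft_i=0$ for $i\geq1$. So $\iota$ commutes with $V$ and $F$. The other relations of a Witt module can be read off from \eqref{ops}. As $e_1=t_0+t_1$, Lemma \ref{two} makes $G$ a Witt complex, and \eqref{leib} gives \eqref{prodZ}.

We show that \eqref{ops} holds in any Witt complex $E$ over $k$. There $Ve_i=2e_{i+1}$ and $2^ie_i=V^id1=0$. Iterating $\eta=e_1+V\eta$ gives $\eta=t_0$. Hence $\iota v_i=V^i\eta=t_i$ and $Fe_{i+1}=(d+\iota)v_i=e_i+t_i$. For $i\geq1$,
\[
de_i=\iota e_i=d\iota v_i=\sum_{s>i}2^{s-1}\iota e_s=0.
\]
So $v_i\mapsto v_i$, $e_i\mapsto e_i$ defines a map of Witt modules $g:G\to E$, equal to $\lambda$ in degree zero. It respects multiplication by $v_i$, which is $V^iF^i$ on both sides. For $x\in G^1$ we then get
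\begin{equation}\label{deg2}
e_i\,g(x)=dg(v_ix)-v_i\,dg(x)=0,
\end{equation}
since $d$ vanishes on $G^1$. Thus $g$ is multiplicative. It is the only morphism $G\to E$, because $G^1=dG^0$. Therefore $G$ is initial.
\end{proof}

\subsection{Polynomial extensions}
Let $A$ be a $\Z_{(2)}$-algebra and $E$ a Witt complex over $A$. We begin with the differential forms in $X$ with coefficients in $E$. Adjoin to $E_n$ a central variable $X$ of degree $0$ and an element $\theta$ of degree $1$, subject to $\theta a=(-1)^{|a|}a\theta$ for $a\in E_n$ and $\theta^2=\eta\theta$. The resulting ring $E_n[X]\oplus E_n[X]\theta$ is graded-commutative because $2\eta=0$. Extend the ring maps $R,F$ and the derivation $d$ by
\[
RX=X,\quad FX=X^2,\quad dX=X\theta,\qquad R\theta=F\theta=\theta,\quad d\theta=0.
\]
This is possible since $R\eta=F\eta=\eta$ and $d\eta=\iota d1=0$. Let $\iota$ again be multiplication by $\eta$. The identities $dd=\iota d$ and $dF=2Fd$ hold on generators, hence everywhere by the Leibniz rule. The subring
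\[
B_n=\bigoplus_{j\geq0}B_{n,j},\qquad B_{n,0}=E_n,\qquad B_{n,j}=E_nX^j\oplus E_nX^j\theta\quad(j\geq1),
\]
generated by $E_n$, $X$, and $dX$, is stable under $R,F,d,\iota$.

\begin{thm}\label{poly}
The forgetful functor from Witt complexes over $A[X]$ to Witt complexes over $A$ has a left adjoint $P$. The complex $P(E)$ contains $B$, with its product and operators, and $[X]=X$. Each element of $P(E)_n^q$ is uniquely a finite sum
\begin{equation}\label{normal}
\sum_{j\geq0}a_jX^j+\sum_{j\geq1}a'_jX^{j-1}dX+
\sum_{\substack{s\geq1\\ m\geq1\text{ odd}}}\bigl(V^s(a_{s,m}X^m)+dV^s(a'_{s,m}X^m)\bigr)
\end{equation}
with $a_j\in E_n^q$, $a'_j\in E_n^{q-1}$, $a_{s,m}\in E_{n-s}^q$, and $a'_{s,m}\in E_{n-s}^{q-1}$. The operators and the product are given by \eqref{r1}--\eqref{r3} below. In particular $W_\bullet\Omega^*_{A[X]}=P(W_\bullet\Omega^*_A)$.
\end{thm}

The rules in question hold in every Witt complex over $A[X]$, by Section 2. The operators $R$ and $\iota$ act on the coefficients, and for $s\geq1$
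\begin{equation}\label{r1}
\begin{aligned}
FV^sb&=2V^{s-1}b,&\qquad FdV^sb&=dV^{s-1}b+V^{s-1}\iota b,\\
VdV^sb&=2dV^{s+1}b,& ddV^sb&=dV^s\iota b.
\end{aligned}
\end{equation}
If $x\in V^rB+dV^rB$ with $r\leq s$, then $F^sx$ and $F^sdx$ lie in $B$. So, by graded commutativity, all products are reduced to products in $B$ by
\begin{equation}\label{r2}
\begin{aligned}
x\cdot V^sb&=V^s(F^sx\cdot b),\\
(-1)^{|x|}x\cdot dV^sb&=dV^s(F^sx\cdot b)-V^s(F^sdx\cdot b).
\end{aligned}
\end{equation}
Finally $V^sb$, and with it $dV^sb$, is brought to the form \eqref{normal} by
\begin{equation}\label{r3}
\begin{gathered}
V(aX^{2j})=V(a)X^j,\qquad V(aX^{2j-1}dX)=V(a)X^{j-1}dX,\\
V^s(aX^{m-1}dX)=\frac{(-1)^{|a|}}{m}\bigl(2^sdV^s(aX^m)-V^s(da\cdot X^m)\bigr)\quad(m\text{ odd}).
\end{gathered}
\end{equation}
The last line comes from applying $V^s$ to the Leibniz rule for $d(aX^m)$.

\begin{proof}
We construct a Witt module $P$ with an action of $B$, and then apply Proposition \ref{ext}. It is a direct sum $P_n=\bigoplus_wP_{n,w}$ over weights $w\in\N[1/2]$. If $2^s$ is the denominator of $w$, put
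\[
P^q_{n,w}=\bigl\{(u,u')\in B^q_{n-s,2^sw}\times B^{q+1}_{n-s,2^sw}\;:\;du=2^su',\ du'=2^s\iota u'\bigr\}.
\]
The pair is meant to record $F^sx$ and $F^sdx$ for an element $x$ of weight $w$. Let $R$ and $\iota$ act componentwise. For $b\in B_n$ write $\beta=F^sb$, $\beta'=F^sdb$, $\sigma=(-1)^{|b|}$, and set
\[
d(u,u')=(u',\iota u'),\qquad b\cdot(u,u')=(\beta u,\ \beta'u+\sigma\beta u').
\]
For $s=0$ the map $u\mapsto(u,du)$ identifies $B_{n,w}$ with $P_{n,w}$, and these are the given operations on $B$. For $s\geq1$ they preserve the equations $du=2^su'$, $du'=0$, because $d\beta=2^s\beta'$ and $d\beta'=0$. The action is a module structure by the Leibniz rule in $B$. It is compatible with $R$, the element $\eta$ acts as $\iota$, and $dd=d\iota=\iota d$. For $x=(u,u')$, both $d(bx)$ and $db\cdot x+\sigma b\cdot dx$ equal
\[
(\beta'u+\sigma\beta u',\ \iota\beta'u+\iota\beta u').
\]

\emph{Step 1: the maps $F:P_{n,w}\to P_{n-1,2w}$ and $V:P_{n-1,2w}\to P_{n,w}$.}
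Suppose first that $w$ is an integer. Then $F$ is already defined. Put $V(aF\mu)=V(a)\mu$ for $a\in E_{n-1}$ and a monomial $\mu=X^w$ or $X^w\theta$ of $B$. By the projection formula in $E$, the same equation holds for all $\mu\in B_n$. This gives $FV=2$ and $b\cdot Vx=V(Fb\cdot x)$, and also
\begin{align*}
FdV(aF\mu)&=(d+\iota)a\cdot F\mu+(-1)^{|a|}2aFd\mu=(d+\iota)(aF\mu),\\
Vd(aF\mu)&=V(da)\mu+(-1)^{|a|}2V(a)d\mu=2dV(aF\mu).
\end{align*}

If $w$ is not an integer, put
\[
F(u,u')=(u,2u'),\qquad V(u,u')=(2u,u'+\iota u).
\]
These maps respect the defining equations. For $x=(u,u')$, substitution gives the value in the middle for both sides of each identity:
\begin{align*}
FVx&=(2u,2u')=2x,\\
FdVx&=(u'+\iota u,0)=(d+\iota)x,\\
dFx&=(2u',0)=2Fdx,\\
Vdx&=(2u',0)=2dVx,\\
F(bx)&=(\beta u,\ 2\beta'u+2\sigma\beta u')=Fb\cdot Fx,\\
b\cdot Vx&=(2\beta u,\ 2\beta'u+\sigma\beta u'+\iota\beta u)=V(Fb\cdot x).
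\end{align*}
Here we used $F^{s-1}dFb=2\beta'$. In both cases $F$ and $V$ commute with $R$ and $\iota$. Hence $P$ is a Witt module and \eqref{rules} holds for $b\in B$.

\emph{Step 2: the normal form and the product.}
Let $w=m/2^s$ with $m$ odd and $s\geq1$. Consider the maps
\[
E^q_{n-s}\oplus E^{q-1}_{n-s}\xrightarrow{\ \phi\ }P^q_{n,w}\xrightarrow{\ \psi\ }E^{q-1}_{n-s}\oplus E^q_{n-s},
\]
where $\phi(a,a')=V^s(aX^m)+dV^s(a'X^m)$ and $\psi$ takes the coefficients of $X^m\theta$ in $u$ and $u'$. Since $m$ is invertible, $d$ is injective on $E_{n-s}X^m$. So if $\psi(u,u')=0$, then $du'=0$ gives $u'=0$, and $du=0$ gives $u=0$. Thus $\psi$ is injective. For $b\in B_{n-s,m}$ we have $V^sb=(2^sb,(d+\iota)b)$, and therefore
\[
\psi\phi(a,a')=(\pm ma',\ \pm ma+\iota a').
\]
This map is bijective, hence so is $\phi$. We have proved \eqref{normal}. Proposition \ref{ext} now applies and provides the product.

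\emph{Step 3: the map $\lambda$.}
As in \cite[Section 4]{HM}, the maps $a\mapsto V^s(a[X]^j)$, for $s=0$ or $j$ odd, give an isomorphism $\bigoplus_{s,j}W_{n-s}(A)\to W_n(A[X])$. To see this, filter the summand $(s,j)$ by the images of $V^{\max(i-s,0)}$. By \eqref{gr}, the map on the $i$-th graded pieces, $i<n$, is
\[
\bigoplus_{(s,j),\ s\leq i}A\to A[X],\qquad a\mapsto aX^{2^{i-s}j},
\]
which is bijective. Define $\lambda(V^s(a[X]^j))=V^s(\lambda(a)X^j)$. By the first rule of \eqref{r3}, which holds on both sides, this formula is then valid for all $s$ and $j$. So $\lambda$ commutes with $R,F,V$. It is multiplicative because $V^r(x)V^s(y)=2^rV^s(F^{s-r}(x)y)$ for $r\leq s$ in both rings.

Thus $P(E)=P$ is a pre-Witt complex over $A[X]$, and its part of weight zero is $E$. The relation \eqref{T} holds for $X$ and for the elements of $A$, and by the Leibniz rule it passes to products. It therefore holds for all monomials, and Lemma \ref{add} shows that $P(E)$ is a Witt complex.

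\emph{Step 4: the universal property.}
Let $E'$ be a Witt complex over $A[X]$ and $g:E\to E'$ a morphism over $A$. An extension to $P(E)$ must apply $g$ to the coefficients in \eqref{normal} and replace $X$ by $[X]$. Take this as the definition. On $B$ it is a ring map, since $(d[X])^2=\eta[X]d[X]$ by Lemma \ref{basic}. It commutes there with $R,F,d,\iota$, as one sees on the generators $E$, $X$, $dX$.

The rules \eqref{r1}--\eqref{r3} hold in both $P(E)$ and $E'$. By \eqref{r1} the extension commutes with $d$, and by \eqref{r3} it satisfies $g(V^sb)=V^sg(b)$ for all $b\in B$. By \eqref{r1} it then commutes with all the operators, and by \eqref{r2} it is multiplicative. It commutes with $\lambda$ by Step 3. This proves the adjunction. The last assertion follows because a left adjoint preserves initial objects.
\end{proof}

\textbf{Remark:} Explicit products as in \cite[Section 4.2]{C} are obtained by inserting \eqref{r3} into \eqref{r2}. For example, with $h=F^s(a)a'$ and $l=2^sj+m$,
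\[
(-1)^{|a|}aX^j\cdot dV^s(a'X^m)=\frac ml\,dV^s(hX^l)-V^s\Bigl(\bigl(F^s(da)a'-\frac jl\,dh\bigr)X^l\Bigr),
\]
which is formula P1.4 there. The odd case of formula V2 there has the opposite sign to \eqref{r3} and should be corrected accordingly.

\subsection{The log-ring $\Z_{(2)}$ with the canonical log-structure}\label{seclog}
Let $M$ be the multiplicative monoid $\Z_{(2)}\setminus\{0\}$. A Witt complex over $(\Z_{(2)},M)$ is a Witt complex $E$ over $\Z_{(2)}$ with monoid maps $\dlog:M\to(E_n^1,+)$ such that
\[
[a]\dlog a=d[a],\qquad R\dlog a=F\dlog a=\dlog a,\qquad d\dlog a=0.
\]
(In \cite{C} the map $\dlog$ may be defined on a monoid that receives a map from $M$. This does not affect the initial object.) We add the axiom
\begin{equation}\tag{L}\label{L}
(\dlog a)^2=\eta\dlog a.
\end{equation}
For units it follows from Lemma \ref{basic}. It is not listed in \cite[Section 4.3]{C}, but the vanishing in degrees $\geq2$ stated there fails without it; see the final remark. We write $\ell=\dlog2$.

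\begin{thm}\label{log}
The Witt complexes over $(\Z_{(2)},M)$ that satisfy \eqref{L} have the initial object
\[
W_n\Omega^*_{(\Z_{(2)},M)}=W_n\Omega^*_{\Z_{(2)}}\oplus\Z/2^n\cdot\ell.
\]
In addition to the formulas of Theorem \ref{Z}, one has $R\ell=F\ell=\ell$ and
\begin{align*}
V\ell=v_1\ell&=2\ell+e_1-e_2+4e_3,\\
v_i\ell&=2^i\ell-2^{i-1}e_{i+1}+2^{i+1}e_{i+2}\qquad(i\geq2).
\end{align*}
\end{thm}

Put $\kappa=e_1-e_2+4e_3$.

\begin{lemma}\label{ell}
Let $E$ be a Witt complex over $\Z_{(2)}$, with elements $\ell\in E_n^1$ such that $F\ell=\ell$. Then $[2]\ell=d[2]$ in all levels if and only if $V\ell=2\ell+\kappa$ in all levels. In that case $2^n\ell=0$ in level $n$, and $v_i\ell$ is as in Theorem \ref{log}.
\end{lemma}

\begin{proof}
Put $\rho=V\ell-2\ell-\kappa$, and suppose that $\rho=0$ in levels below $n$. Induction on $i$, using $Ve_j=2e_{j+1}$ and $8e_3=0$, gives in levels $\leq n$
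\begin{equation}\label{Vi}
v_i\ell=V^i\ell=2^{i-1}(2\ell+\rho+e_1-e_{i+1}+4e_{i+2})\qquad(i\geq1).
\end{equation}
We now work in level $n$. Taking $i=n$ gives $2^{n-1}(2\ell+\rho)=0$.

Ghost components show that $[2]=2+\sum_{i=1}^{n-1}c_iv_i$ with $c_i=2^{-i}(2^{2^i}-2^{2^{i-1}})$. Here $c_1=1$, $c_2=3$, $c_3=30$, and $2^i$ divides $c_i$ for $i\geq4$. Hence
\begin{align*}
\sum_{i=1}^{n-1}2^{i-1}c_i(e_1-e_{i+1}+4e_{i+2})&=\kappa+6(-e_3+4e_4)+120(-e_4+4e_5)\\
&=e_1-e_2-2e_3=d[2].
\end{align*}
Also $\sum_{i=1}^{n-1}2^{i-1}c_i=2^N-1$, where $N=2^{n-1}-1\geq n-1$. So \eqref{Vi} yields
\[
[2]\ell-d[2]=2\ell+(2^N-1)(2\ell+\rho)=-\rho.
\]
The equivalence follows by induction on $n$. The remaining claims are \eqref{Vi} with $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Let $G_n=W_n\Omega^*_{\Z_{(2)}}\oplus\Z/2^n\cdot\ell$, with $\ell$ in degree one and
\[
R\ell=F\ell=\ell,\qquad d\ell=\iota\ell=0,\qquad V\ell=2\ell+\kappa.
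\]
The map $V$ is well defined, since $2^{n-1}$ kills $2\ell+\kappa$ in level $n$. The only relation of a Witt module that needs checking is $FV\ell=2\ell$, and indeed
\[
F\kappa=t_0-(e_1+t_1)+4(e_2+t_2)=0.
\]
By Lemma \ref{two}, $G$ is a Witt complex, and by Lemma \ref{ell}, $[2]\ell=d[2]$. For a unit $u$ put $\dlog(2^mu)=m\ell+[u]^{-1}d[u]$. This element is fixed by $F$ because of \eqref{T}. So $G$ is a Witt complex over $(\Z_{(2)},M)$, and it satisfies \eqref{L} since $G^2=0$.

Let $E$ be any Witt complex over $(\Z_{(2)},M)$. By Theorem \ref{Z} and Lemma \ref{ell}, the canonical map $W_\bullet\Omega^*_{\Z_{(2)}}\to E$ extends by $\ell\mapsto\dlog2$ to an additive map $g:G\to E$ that commutes with $R,F,V,d$. It commutes with $\dlog$, which is determined on units, and it is the only candidate for a morphism. As before, $g$ respects multiplication by the $v_i$, and \eqref{deg2} gives $e_i\,g(G^1)=0$. In particular $\eta\ell=t_0\ell=0$ in $E$. If $E$ satisfies \eqref{L}, then $\ell^2=0$ as well, and $g$ is a morphism.
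\end{proof}

\textbf{Remark:} If \eqref{L} is dropped, the initial object is unchanged in degrees $0$ and $1$, and is $\Z/2\cdot\ell^q$ in each degree $q\geq2$ and level $n\geq1$. To see this, let
\[
H_n=W_n(\F_2)[\ell]/(2\ell^2)=(\Z/2^n)[\ell]/(2\ell^2).
\]
Let $R=F$ be reduction, let $V$ be multiplication by $2$, and put $d=0$ and $\dlog(2^mu)=m\ell$. This is a Witt complex over $(\Z_{(2)},M)$ in which no power of $\ell$ vanishes. Its quotient $H/H^{\geq2}$ satisfies \eqref{L}, so it receives a morphism from $G$. The fibre product $G\times_{H/H^{\geq2}}H$ has the stated groups. For any $E$, the proof above gives $e_i\ell=\eta\ell=0$. For $q\geq2$, graded commutativity gives $2\ell^q=0$, and then $V(\ell^q)=(2\ell+\kappa)\ell^{q-1}=0$. Hence $g$ extends uniquely, by $\ell^q\mapsto\ell^q$, to a morphism from the fibre product, which is therefore initial.

\end{document}
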